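\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\MM{\mathbb{M}}
\def\ZZ{\mathbb{Z}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\eps{\varepsilon}
\def\dom{\mathrm{dom}\,}
\def\dist{\mathrm{dist}}
\def\inte{\mathrm{int}\,}
\def\tr{\mathrm{tr}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Homogenization with star-shaped constraints]{Homogenization of singular integrals with star-shaped constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a periodic homogenization theorem for vectorial integrals whose gradients are constrained to a bounded set of matrices that need not be convex. It is enough that the set be strongly star-shaped and that the integrand be locally bounded and radially uniformly upper semicontinuous. If any one of these three assumptions is omitted, the $\Gamma$-limit can fail to be an integral. The proof rests on gluing two maps along a corrugated interface, and it also covers unbounded constraints.
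\end{abstract}

\maketitle

\section{Introduction and main results}

Fix integers $m,d\ge1$ and a bounded Lipschitz domain $\Omega\subset\RR^d$, and put $Y=]0,1[^d$. The space $\MM^{m\times d}$ of $m\times d$ matrices carries the operator norm, and $l_\xi(x)=\xi x$. We study the limit as $\eps\to0$ of
\begin{equation}\label{Ieps}
I_\eps(u)=\int_\Omega W\Big(\frac x\eps,\nabla u(x)\Big)dx,
\end{equation}
where $W:\RR^d\times\MM^{m\times d}\to[0,+\infty]$ is Borel measurable and $Y$-periodic in its first variable. The value $+\infty$ expresses a constraint: the effective domain $\dom W(x,\cdot)=\{\xi:W(x,\xi)<+\infty\}$ lies in the closure of a given set $C$.

Under polynomial growth, the $\Gamma$-limit is given by the cell formula of Braides and M\"uller \cite{Br,Mu87}. Anza Hafsa and Mandallena \cite{AM09} extended this formula to a bounded convex set $C$, for integrands that blow up at $\partial C$; see also \cite{AM12}. Later results treat convex growth \cite{AM11,DG} and quasiconvex growth with a convex domain \cite{AMZ} (see also \cite{ACM}), under $p$-coercivity with $p>d$. Ruf and Sch\"affner \cite{RS} reached $p>d-1$ for finite convex integrands. Star-shaped constraints appear in \cite{AM14} for a relaxation problem, and \cite{MS} develops a relaxation theory in which the possibility of matching boundary values is an assumption.

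In these homogenization theorems, convexity of the domain is what allows two maps to be joined, since a cut-off function produces convex combinations of their gradients. In \cite{AM09} it also enters through M\"uller's truncation theorem \cite{Mu99}, which fails for some nonconvex sets, even connected quasiconvex ones \cite{CKK}. Our purpose is to remove convexity. We join two maps without mixing their gradients: each gradient is led to $0$ along its own ray, on its own side of a strongly corrugated interface.

\subsection{Main results}
Let $C\subset\MM^{m\times d}$ be bounded, with $\dom W(x,\cdot)\subset\overline C$ for all $x$. Consider the following conditions.
\begin{itemize}
\item[(S)] $C$ is \emph{strongly star-shaped}: $t\overline C\subset\inte C$ for all $t\in[0,1[$.
\item[(H$_1$)] There is a $Y$-periodic $a\in L^1_{\rm loc}(\RR^d;[0,+\infty[)$ such that for each $\delta>0$ there is $t_\delta\in]0,1[$ with
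\[
W(x,t\xi)\le(1+\delta)W(x,\xi)+\delta a(x)\quad\text{for all }x,\ \xi\text{ and }t\in[t_\delta,1].
\]
\item[(H$_2$)] For each compact $K\subset\inte C$ there is $c$ such that $\sup_{\xi\in K}W(x,\xi)\le c$ for a.e.\ $x$.
\item[(H$_3$)] For each $\Lambda>0$ there is a compact $K\subset\inte C$ such that $W(x,\xi)\ge\Lambda$ for all $x$ and all $\xi\notin K$.
\end{itemize}
Condition (H$_1$) is radial uniform upper semicontinuity in the form used in \cite{AM11,AMZ}. The main theorem of \cite{AM09} assumes that $C$ is convex with $0\in\inte C$, which implies (S). It also assumes (H$_2$), (H$_3$) and the stronger form $W(x,t\xi)\le W(x,\xi)+\delta$ of (H$_1$). Set
\begin{equation}\label{cell}
\H W(\xi)=\inf_{k\ge1}\inf\Big\{\frac1{k^d}\int_{kY}W(x,\xi+\nabla\phi)\,dx:\phi\in W^{1,\infty}_0(kY;\RR^m)\Big\},
\end{equation}
and let $\overline{\H W}$ be its lower semicontinuous envelope. Throughout, $\Gamma$-convergence refers to the topology of $L^1(\Omega;\RR^m)$.

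\begin{theorem}\label{T1}
Assume {\rm(S)}, {\rm(H$_1$)} and {\rm(H$_2$)}. Then $I_\eps$ $\Gamma$-converges on $W^{1,\infty}(\Omega;\RR^m)$ to
\[
I_{\rm hom}(u)=\int_\Omega W_{\rm hom}(\nabla u)\,dx,\qquad W_{\rm hom}(\xi)=\overline{\H W}(\xi)=\lim_{t\to1^-}\H W(t\xi).
\]
\end{theorem}

Let $J_\eps$ and $J_{\rm hom}$ be equal to $I_\eps$ and $I_{\rm hom}$ on maps with zero trace, and to $+\infty$ on the other maps.

\begin{theorem}[Dirichlet boundary conditions]\label{T2}
Under the same assumptions, $J_\eps$ $\Gamma$-converges to $J_{\rm hom}$.
\end{theorem}

Both theorems follow from a result in which the domain may be unbounded. Fix a finite exponent $p>\max\{1,d-1\}$, and replace the set $C$ by the following conditions.
\begin{itemize}
\item[(A$_1$)] There are $\alpha,\beta>0$ with $W(x,\xi)\ge\alpha|\xi|^p-\beta$ for all $x,\xi$.
\item[(A$_2$)] For each $t\in]0,1[$ there are $r,c>0$ such that
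\[
W(y,s\xi+\zeta)\le c\,(1+W(x,\xi))\quad\text{for all }x,y,\xi,\ \ s\in[0,t],\ \ |\zeta|<r.
\]
\end{itemize}

\begin{theorem}\label{T3}
Assume {\rm(H$_1$)}, {\rm(A$_1$)} and {\rm(A$_2$)}. Then the conclusions of Theorems \ref{T1} and \ref{T2} hold on $W^{1,p}(\Omega;\RR^m)$, with $W^{1,p}_0$ in place of $W_0^{1,\infty}$ in \eqref{cell}.
\end{theorem}

\begin{remark}
In \cite{AMZ} one has $p>d$ and $\alpha G\le W\le\beta(1+G)$. There $G$ is $W^{1,p}$-quasiconvex, bounded near $0$, and satisfies $G(s\xi+(1-s)\zeta)\le c(1+G(\xi)+G(\zeta))$ for $s\in]0,1[$. The last two properties imply (A$_2$). So Theorem \ref{T3} contains that result and requires neither a convex domain nor quasiconvexity. It does not contain the results of \cite{DG,RS}, whose growth functions are convex but may depend on $x$ and be random.
\end{remark}

It is natural to ask whether the word ``convex'' can simply be deleted from the theorem of \cite{AM09}, and whether (H$_1$) is needed at all. The next theorem shows that none of the three hypotheses of Theorem \ref{T1} can be omitted, even in the presence of (H$_3$).

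\begin{theorem}\label{T4}
Let $d=2$ and $\Omega=Y$. In each case below there are a bounded open set $C\ni0$ and an integrand $W$, continuous in $\xi$ with values in $[0,+\infty]$ and satisfying {\rm(H$_3$)}, with the following property. For no sequence $\eps_n\to0$ does $I_{\eps_n}$ $\Gamma$-converge to a functional $\int_\Omega f(x,u,\nabla u)\,dx$ with $f\ge0$ Borel.
\begin{itemize}
\item[(i)] $m=2$, $C$ is convex and {\rm(H$_2$)} holds.
\item[(ii)] $m=4$, $C$ is star-shaped about $0$, {\rm(H$_2$)} holds, and $W(x,t\xi)\le W(x,\xi)$ for $t\in[0,1]$.
\item[(iii)] $m=4$, $C$ is convex, and $W(x,t\xi)\le W(x,\xi)$ for $t\in[0,1]$.
\end{itemize}
\end{theorem}

\subsection{Organization of the paper}
Section \ref{S2} gives an application to hyperelasticity. Section \ref{S3} contains the gluing construction. For a nonconvex constraint, $W_{\rm hom}$ can be finite outside $\overline C$, so an affine map of finite homogenized energy need not be admissible. Section \ref{S4} overcomes this by constructing admissible maps with prescribed boundary values. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{S5}, and Theorem \ref{T4} in Section \ref{S6}.

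\section{Periodic homogenization in hyperelasticity with large shears}\label{S2}

Let $m=d\ge2$ and $L,q>0$. Let $C_L$ be the open set of matrices $F$ with $|F-I|<L$ all of whose eigenvalues have positive real part. It lies in $\{\det>0\}$. Within the ball $|F-I|<L$, it contains all positive definite matrices and all simple shears. For $L>3$ it contains $I+3e_1\otimes e_2$ and $I+3e_2\otimes e_1$, whose midpoint has negative determinant. Hence no convex subset of $\{\det>0\}$ contains it. Define
\[
W(x,F)=g(x,F)+b(x)(\det F)^{-q}\ \text{ if }F\in C_L,\qquad W(x,F)=+\infty\ \text{ otherwise}.
\]
Here $g\ge0$ and $b\ge b_0>0$ are bounded, Borel and $Y$-periodic, and $g$ is uniformly continuous in $F$, uniformly in $x$.

\begin{theorem}
The functionals \eqref{Ieps}, with or without the boundary condition $u=l_I$, $\Gamma$-converge to $\int_\Omega\overline{\H W}(\nabla u)\,dx$, with the same boundary condition. Moreover $\overline{\H W}(F)\ge b_0(\det F)^{-q}$ if $\det F>0$, and $\overline{\H W}(F)=+\infty$ otherwise.
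\end{theorem}

\begin{proof}
The eigenvalues of $F_t=I+t(F-I)$ are $1-t+t\lambda$, where $\lambda$ runs over those of $F$. Thus $F_t\in C_L$ for $F\in\overline{C_L}$ and $t\in[0,1[$. Also $|1-t+t\lambda|\ge t|\lambda|$, so $\det F_t\ge t^d\det F$. It follows that $C_L-I$ and $W(x,I+\cdot)$ satisfy (S), (H$_1$) and (H$_2$), and Theorems \ref{T1} and \ref{T2} apply. The determinant is a null Lagrangian, so Jensen's inequality gives the lower bound for $\H W$. Since this bound is lower semicontinuous in $F$, it passes to $\overline{\H W}$.
\end{proof}

Like the convex constraints used in \cite{AM09}, the set $C_L$ is not frame-indifferent. Frame-indifferent subsets of $\{\det>0\}$ are not star-shaped about any of their points, and they remain outside the scope of this paper.

\section{Gluing along a corrugated interface}\label{S3}

Fix open cubes $Q'\Subset Q''$. We write $[0,1]\xi=\{s\xi:0\le s\le1\}$.

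\begin{proposition}\label{glue}
Let $\xi\in\MM^{m\times d}$ and $\eta>0$. Let $u_n,v_n$ be bounded in $W^{1,p}(Q'';\RR^m)$ and converge to $l_\xi$ in $L^1$. For $n$ large there is $w_n\in W^{1,p}(Q'';\RR^m)$ with $w_n=u_n$ in $Q'$, $w_n=v_n$ near $\partial Q''$, and
\[
\dist\big(\nabla w_n(x),\ [0,1]\nabla u_n(x)\cup[0,1]\nabla v_n(x)\big)\le\eta\quad\text{a.e. in }Q''.
\]
\end{proposition}

Let $\mathcal G$ be the set of $g\in C^\infty(\RR^d)$ with $g\le-3$ in $\overline{Q'}$ and $g\ge3$ outside $Q''$. The open set $U(g)=\{|g|<3\}$ is a layer separating $Q'$ from $\partial Q''$. The first lemma corrugates this layer. The idea of wiggling a hypersurface in order to prescribe a gradient near it comes from the holonomic approximation theorem of Eliashberg and Mishachev \cite{EM}. Here we also need a universal bound on the gradient in the whole space.

\begin{lemma}\label{corr}
Let $g\in\mathcal G$, $j\in\{1,\dots,d\}$ and $\tau>0$. There are $g'\in\mathcal G$ and $\psi\in C_c^\infty(U(g))$ such that
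\[
\overline{U(g')}\subset U(g),\qquad|\nabla\psi|\le3\ \text{ in }\RR^d,\qquad|\nabla\psi-e_j|\le\tau\ \text{ in }U(g').
\]
\end{lemma}

\begin{proof}
Take $\omega\in C_c^\infty(]-3,3[;[0,1])$ with $\omega=1$ on $[-2,2]$, and set
\[
P(\theta,\gamma)=\omega(\gamma)\,\frac{\frac14\sin2\theta-2\gamma\cos\theta}{\gamma^2+\frac12}.
\]
Then
\[
\partial_\theta P(\theta,\gamma)=\omega(\gamma)\Big(1-\frac{(\gamma-\sin\theta)^2}{\gamma^2+\frac12}\Big)\in[-2,1].
\]
For $\Lambda\ge3$ and $\lambda\ge1$ define
\[
g'(x)=\Lambda\big(g(x)-\sin\lambda x_j\big),\qquad\psi(x)=\lambda^{-1}P(\lambda x_j,g(x)).
\]
We have $g'\in\mathcal G$ and $\psi\in C_c^\infty(U(g))$. Moreover $\nabla\psi=\partial_\theta P(\lambda x_j,g)\,e_j+O(1/\lambda)$ uniformly in $\RR^d$. On $\overline{U(g')}$ we have $|g-\sin\lambda x_j|\le3/\Lambda\le1$. Hence $|g|\le2$ and $|\partial_\theta P-1|\le18/\Lambda^2$ there. It suffices to take $\Lambda$ and $\lambda$ large.
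\end{proof}

The second lemma is the selection of good spheres used in \cite{RS}. It is only needed when $p\le d$, and so plays no essential role in Theorems \ref{T1} and \ref{T2}.

\begin{lemma}\label{cut}
Let $K$ be a compact subset of an open set $U\subset\RR^d$. Let $z_n$ be bounded in $W^{1,p}(U)$ and tend to $0$ in $L^1(U)$. There are Lipschitz functions $\chi_n:\RR^d\to[0,1]$, compactly supported in $U$ and equal to $1$ on $K$, with $\|z_n\nabla\chi_n\|_\infty\to0$.
\end{lemma}

\begin{proof}
If $d=1$, then $z_n\to0$ locally uniformly and a fixed cut-off works. Let $d\ge2$. By covering $K$ with finitely many balls and taking the maximum of the corresponding functions, we may assume $K=\overline{B_\rho}$ and $B_{3\rho}\subset U$. By Fubini's theorem and Chebyshev's inequality, there are a constant $c$ and sets $E_n\subset]\rho,2\rho[$ with $|E_n|\ge\rho/2$ such that, for $\tau\in E_n$,
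\[
\|z_n\|_{W^{1,p}(\partial B_\tau)}\le c,\qquad\|z_n\|_{L^1(\partial B_\tau)}\le c\|z_n\|_{L^1(U)}.
\]
As $p>d-1$, the embedding of $W^{1,p}(\partial B_1)$ in $L^\infty(\partial B_1)$ is compact. Therefore $\sup_{\tau\in E_n}\|z_n\|_{L^\infty(\partial B_\tau)}\to0$. Take $\chi_n(x)=|E_n\cap\,]|x|,+\infty[\,|/|E_n|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{glue}]
Fix an integer $N$ with $5\sqrt d\,|\xi|/N\le\eta/2$, and fix $g_0\in\mathcal G$. Apply Lemma \ref{corr} with $\tau=1/N$ and $j=1,\dots,d$ in succession, and repeat this cycle $N$ times. We obtain $g_1,\dots,g_N\in\mathcal G$, sets $U_k=U(g_k)$ with $\overline{U_k}\subset U_{k-1}$, and maps $\Psi_k\in C_c^\infty(U_{k-1};\RR^d)$ with
\[
|\nabla\Psi_k|\le3\sqrt d\ \text{ in }\RR^d,\qquad|\nabla\Psi_k-I|\le\sqrt d/N\ \text{ in }U_k.
\]
Let $\chi_{k,n}$ be given by Lemma \ref{cut} for $\overline{U_k}\subset U_{k-1}$ and $z_n=|u_n-l_\xi|+|v_n-l_\xi|$. Set
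\[
\Psi=\frac1N\sum_{k=1}^N\Psi_k,\qquad\sigma_n=\frac1N\sum_{k=1}^N\chi_{k,n}.
\]
The quantity $|\nabla\Psi_k-\chi_{k,n}I|$ vanishes outside $U_{k-1}$, is at most $\sqrt d/N$ in $U_k$, and is at most $4\sqrt d$ in $U_{k-1}\setminus U_k$. The sets $U_{k-1}\setminus U_k$ are disjoint, so
\[
|\nabla\Psi-\sigma_nI|\le5\sqrt d/N\quad\text{in }\RR^d.
\]
Define
\[
w_n=l_\xi-\xi\Psi+(1-\sigma_n)\cdot
\begin{cases}u_n-l_\xi&\text{where }g_N<0,\\ v_n-l_\xi&\text{where }g_N\ge0.\end{cases}
\]
Since $\sigma_n=1$ in the neighborhood $U_N$ of $\{g_N=0\}$, this map belongs to $W^{1,p}$. Since $\Psi$ and $\sigma_n$ have compact support in $U_0$, it equals $u_n$ in $Q'$ and $v_n$ near $\partial Q''$. Where $g_N<0$,
\[
\nabla w_n=(1-\sigma_n)\nabla u_n+\xi(\sigma_nI-\nabla\Psi)-(u_n-l_\xi)\otimes\nabla\sigma_n.
\]
Elsewhere the same formula holds with $v_n$. The second term has norm at most $\eta/2$, and the third tends to $0$ in $L^\infty$.
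\end{proof}

\section{Admissible maps with prescribed boundary values}\label{S4}

In this section we assume (A$_1$) and (A$_2$). All maps take values in $\RR^m$, elements of $W^{1,p}_0$ are extended by zero, and $Q=]-\frac12,\frac12[^d$. For $r>0$ define
\begin{align*}
G_r(\xi)&=\sup\big\{1+|s\xi+\zeta|^p+W(y,s\xi+\zeta):\ y\in\RR^d,\ s\in[0,1],\ |\zeta|<r\big\},\\
R_r(\xi)&=\inf\Big\{\liminf_n\int_QG_r(\nabla u_n)\,dx:\ W^{1,p}(Q)\ni u_n\to l_\xi\text{ in }L^1(Q)\Big\}.
\end{align*}
The function $G_r$ is lower semicontinuous because the condition on $\zeta$ is open, and $R_r$ is lower semicontinuous by a diagonal argument. We have
\[
W(y,\xi)\le G_r(\xi),\qquad\max\{1,|\xi|\}\le1+|\xi|^p\le R_r(\xi)\le G_r(\xi).
\]
If $0<r'<r$, $s\in[0,1]$ and $|\zeta|\le r-r'$, then $G_{r'}(s\xi+\zeta)\le G_r(\xi)$. Testing with $su_n+l_\zeta$ gives $R_{r'}(s\xi+\zeta)\le R_r(\xi)$. Hence the maps of Proposition \ref{glue}, for $\eta=r-r'$, satisfy
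\begin{equation}\label{Rglue}
R_{r'}(\nabla w_n)\le R_r(\nabla u_n)+R_r(\nabla v_n)\quad\text{a.e.}
\end{equation}
Finally, by (A$_1$) and (A$_2$), for each $t\in]0,1[$ there are $r,c>0$ such that
\begin{equation}\label{margin}
G_r(t\xi)\le c\,(1+W(x,\xi))\quad\text{for all }x,\xi.
\end{equation}

The next result turns a bound on the relaxed energy into a bound on the actual energy. It does not change the boundary values, and it loses arbitrarily little of the margin $r$.

\begin{proposition}\label{fill}
Let $V\subset\RR^d$ be bounded and open, $0<r'<r$ and $\delta>0$. If $u\in W^{1,p}(V)$ and $R_r(\nabla u)\in L^1(V)$, there is $v\in u+W^{1,p}_0(V)$ with
\[
\int_VG_{r'}(\nabla v)\,dx\le\int_VR_r(\nabla u)\,dx+\delta.
\]
\end{proposition}

We need two lemmas. The first is a Vitali covering argument; such arguments are also used in \cite{AMZ} to avoid mollification.

\begin{lemma}\label{affine}
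Let $V,r',r,\delta,u$ be as in Proposition \ref{fill}, and let $h\ge0$ be a Borel function with $h(\nabla u)\in L^1(V)$. There are $w\in u+W_0^{1,p}(V)$, finitely many open cubes $Q_i\Subset V$ with disjoint closures, and matrices $\xi_i$ with $R_r(\xi_i)<+\infty$, such that $\nabla w=\xi_i$ in $Q_i$ and
\begin{gather*}
\sum_i|Q_i|h(\xi_i)\le\int_Vh(\nabla u)\,dx+\delta,\\
\int_{V\setminus\bigcup_iQ_i}R_{r'}(\nabla w)\,dx\le\delta,\qquad\|\nabla w-\nabla u\|_{L^1(V)}\le\delta.
\end{gather*}
\end{lemma}

\begin{proof}
Fix $\theta,\lambda\in]0,1[$ with $1-\lambda^d=\theta$. For a.e.\ $x_0\in V$, with $\xi=\nabla u(x_0)$, the numbers $R_r(\xi)$ and $h(\xi)$ are finite and the mean over $P=x_0+\rho Q$ of
\[
|\nabla u-\xi|^p+|R_r(\nabla u)-R_r(\xi)|+|h(\nabla u)-h(\xi)|
\]
tends to $0$ with $\rho$. We only use cubes for which this mean is at most $\theta^p$.

Let $b_\rho$ be the mean of $u$ over $P$. By Poincar\'e's inequality, the maps $\rho^{-1}(u(x_0+\rho\,\cdot)-b_\rho)$ converge to $l_\xi$ in $W^{1,p}(Q)$. Use Proposition \ref{glue} to join $l_\xi$, on $\lambda Q$, to these maps near $\partial Q$, and scale back. For arbitrarily small $\rho$ we get $w\in u+W_0^{1,p}(P)$ with $\nabla w=\xi$ in $P'=x_0+\lambda\rho Q$. By \eqref{Rglue}, $R_{r'}(\nabla w)\le R_r(\xi)+R_r(\nabla u)$ in $P$. Since $R_r\ge1$,
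\[
\int_{P\setminus P'}\big(R_{r'}(\nabla w)+R_r(\nabla u)\big)dx\le\theta|P|\big(3R_r(\xi)+2\big)\le8\theta\int_PR_r(\nabla u)\,dx.
\]
In addition,
\[
|P'|h(\xi)\le\int_Ph(\nabla u)\,dx+\theta|P|,\qquad\int_{P'}|\nabla w-\nabla u|\,dx\le\theta|P|.
\]
By Vitali's theorem, there are finitely many such cubes $P\Subset V$ with disjoint closures, outside of which the integral of $R_r(\nabla u)$ is at most $\theta$. Put $w=u$ outside them, and let the $Q_i$ be the cubes $P'$. Sum the estimates, using $|\nabla w-\nabla u|\le R_{r'}(\nabla w)+R_r(\nabla u)$ in $P\setminus P'$, and take $\theta$ small.
\end{proof}

\begin{lemma}\label{bdry}
Let $0<r'<r$ and $\delta>0$. Suppose that $u_n\to l_\xi$ in $L^1(Q)$ and $\sup_n\int_QG_r(\nabla u_n)\,dx<+\infty$. There are a cube $Q'\Subset Q$ and, along a subsequence, maps $w_n\in l_\xi+W_0^{1,p}(Q)$ with
\[
w_n=u_n\ \text{ in }Q',\qquad\int_{Q\setminus Q'}R_{r'}(\nabla w_n)\,dx\le\delta.
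\]
\end{lemma}

\begin{proof}
The sequence is bounded in $W^{1,p}(Q)$, and $R_r(\xi)<+\infty$. Choose $\lambda<1$ with $(1-\lambda^d)R_r(\xi)\le\delta/2$. Among sufficiently many disjoint concentric shells $Q''\setminus Q'$ in $Q\setminus\lambda Q$, one satisfies $\int_{Q''\setminus Q'}G_r(\nabla u_n)\,dx\le\delta/2$ for infinitely many $n$. Apply Proposition \ref{glue} in this shell with $v_n=l_\xi$, extend by $l_\xi$, and use \eqref{Rglue}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fill}]
\emph{Step 1.} We claim that, for any data as in the statement, there are $w\in u+W_0^{1,p}(V)$ and an open set $V'\subset V$ with
\begin{equation}\label{onestep}
\int_{V\setminus V'}G_r(\nabla w)\,dx\le\int_VR_r(\nabla u)\,dx+\delta,\qquad\int_{V'}R_{r'}(\nabla w)\,dx\le\delta.
\end{equation}
Apply Lemma \ref{affine} with $h=R_r$ and $\delta/2$, and put $\delta'=\delta/(2|V|)$. For each $i$, take $u_n\to l_{\xi_i}$ with $\int_QG_r(\nabla u_n)\,dx\le R_r(\xi_i)+\delta'$, and apply Lemma \ref{bdry} with $\delta'$. Rescale one of the resulting maps to $Q_i$ and insert it in place of the affine piece. Let $Q_i'\Subset Q_i$ be the cube corresponding to $Q'$. Then \eqref{onestep} holds with $V'=V\setminus\bigcup_i\overline{Q_i'}$.

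\emph{Step 2.} Choose $r=r_0>r_1>\dots>r'$, and put $\delta_k=2^{-k-1}\delta$, $V_0=V$ and $w_0=u$. Iterating Step 1 gives decreasing open sets $V_k$ and maps $w_{k+1}\in w_k+W_0^{1,p}(V_k)$. With $m_k=\int_{V_k}R_{r_k}(\nabla w_k)\,dx$, they satisfy
\[
m_{k+1}\le\delta_{k+1},\qquad\int_{V_k\setminus V_{k+1}}G_{r_k}(\nabla w_{k+1})\,dx\le m_k+\delta_{k+1}.
\]
Hence $|V_k|\le m_k\to0$ and $\|\nabla w_{k+1}-\nabla w_k\|_p\le2(m_k+2\delta_{k+1})^{1/p}$, which is summable. So $w_k$ converges to some $v\in u+W_0^{1,p}(V)$, and $\nabla v=\nabla w_{k+1}$ a.e.\ in $V_k\setminus V_{k+1}$. Therefore
\[
\int_VG_{r'}(\nabla v)\,dx\le\sum_{k\ge0}(m_k+\delta_{k+1})\le m_0+\delta.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S5}

Until Subsection \ref{bounded} we work under the hypotheses of Theorem \ref{T3}, and we write $\bar a=\int_Ya\,dx$.

\subsection{Identification of the homogenized integrand}
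Define
\[
W_*(\xi)=\inf\ \liminf_n\int_QW\Big(y_n+\frac x{\eps_n},\nabla u_n(x)\Big)dx,
\]
where the infimum runs over all $\eps_n\to0$, all $y_n\in\RR^d$, and all $u_n\in W^{1,p}(Q)$ with $u_n\to l_\xi$ in $L^1(Q)$. A diagonal argument shows that $W_*$ is lower semicontinuous.

\begin{proposition}\label{ident}
Let $\delta>0$ and $t\in[t_\delta,1[$, and let $r,c$ be given by \eqref{margin}. For all $\xi$,
\begin{equation}\label{two}
R_r(t\xi)\le c\,(1+W_*(\xi)),\qquad\H W(t\xi)\le(1+\delta)W_*(\xi)+\delta\bar a.
\end{equation}
Moreover $W_*(\xi)=\overline{\H W}(\xi)=\lim_{t\to1^-}\H W(t\xi)$.
\end{proposition}

\begin{proof}
Let $(\eps_n,y_n,u_n)$ be admissible for $W_*(\xi)$, with energies bounded and converging to $\ell$. By \eqref{margin}, $\limsup_n\int_QG_r(t\nabla u_n)\,dx\le c(1+\ell)$. This proves the first inequality.

Fix $\theta>0$. Apply Lemma \ref{bdry} to $tu_n$ with $r'=r/2$, and then Proposition \ref{fill} in $Q\setminus\overline{Q'}$. Along a subsequence we get $v_n\in l_{t\xi}+W_0^{1,p}(Q)$ with $v_n=tu_n$ in $Q'$ and $\int_{Q\setminus Q'}G_{r/4}(\nabla v_n)\,dx\le\theta$. By (H$_1$) and the periodicity of $a$,
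\[
\limsup_n\int_QW\Big(y_n+\frac x{\eps_n},\nabla v_n\Big)dx\le(1+\delta)\ell+\delta\bar a+\theta.
\]
Rescale $v_n$ to an element of $l_{t\xi}+W_0^{1,p}(P_n)$, where $P_n=y_n+\eps_n^{-1}Q$. This cube lies in a cube $P_n'=z_n+k_nY$ with $z_n\in\ZZ^d$ and an integer $k_n\le\eps_n^{-1}+2$. Proposition \ref{fill}, applied to $l_{t\xi}$ in $P_n'\setminus\overline{P_n}$, extends the map to an element of $l_{t\xi}+W_0^{1,p}(P_n')$. The extra energy is at most $|P_n'\setminus P_n|R_r(t\xi)+1=o(|P_n|)$. Thus $\H W(t\xi)\le(1+\delta)\ell+\delta\bar a+\theta$, and the second inequality follows.

If $\phi\in W_0^{1,p}(kY)$ is extended periodically, then $l_\xi+\eps_n\phi(\cdot/\eps_n)$ is admissible for $W_*(\xi)$. Hence $W_*\le\H W$. By lower semicontinuity and \eqref{two},
\[
W_*(\xi)\le\overline{\H W}(\xi)\le\liminf_{t\to1^-}\H W(t\xi)\le\limsup_{t\to1^-}\H W(t\xi)\le W_*(\xi).\qedhere
\]
\end{proof}

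\subsection{Proof of the $\Gamma$-$\liminf$ inequality}
We use the blow-up method of \cite{FM}. Let $\eps_n\to0$, $u_n\to u$ in $L^1(\Omega)$ and $I_{\eps_n}(u_n)\to\ell<+\infty$. Along a subsequence, the measures $\mu_n=W(\cdot/\eps_n,\nabla u_n)\,dx$ converge weakly$^*$ in $\Omega$ to a measure $\mu$ with $\mu(\Omega)\le\ell$. Let $g$ be the density of its absolutely continuous part.

Take $\rho_k\to0$. For a.e.\ $x_0$ we have $\rho_k^{-d}\mu(x_0+\rho_k\overline Q)\to g(x_0)$, and $\rho_k^{-1}(u(x_0+\rho_k\,\cdot)-b_k)\to l_{\nabla u(x_0)}$ in $L^1(Q)$ for suitable constants $b_k$. Choose $n_k$ so large that
\begin{gather*}
\eps_{n_k}/\rho_k\to0,\qquad\rho_k^{-d-1}\|u_{n_k}-u\|_{L^1(\Omega)}\to0,\\
\mu_{n_k}(x_0+\rho_kQ)\le\mu(x_0+\rho_k\overline Q)+\rho_k^{d+1}.
\end{gather*}
The maps $\rho_k^{-1}(u_{n_k}(x_0+\rho_k\,\cdot)-b_k)$, with periods $\eps_{n_k}/\rho_k$ and shifts $x_0/\eps_{n_k}$, are admissible for $W_*(\nabla u(x_0))$. Hence $g\ge W_*(\nabla u)$ a.e., and $\ell\ge I_{\rm hom}(u)$.

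By (A$_1$), the sequence $u_n$ converges weakly in $W^{1,p}(\Omega)$, so a zero trace passes to the limit. This gives the inequality for $J_\eps$ as well.

\subsection{Proof of the $\Gamma$-$\limsup$ inequality}
Let $u\in W^{1,p}(\Omega)$ with $I_{\rm hom}(u)<+\infty$. Fix $\delta,t,r$ as in Proposition \ref{ident}, and fix $\theta>0$. Put
\[
h(\zeta)=(1+\delta)W_*(\zeta/t)+\delta\bar a.
\]
By \eqref{two}, $\H W\le h$, and both $h(t\nabla u)$ and $R_r(t\nabla u)$ are integrable. Apply Lemma \ref{affine} to $tu$ in $\Omega$, with $r'=r/2$ and tolerance $\theta$, to get $w$, $Q_i$ and $\xi_i$. Choose $k_i$ and $\phi_i\in W_0^{1,p}(k_iY)$, extended periodically, such that
\[
\frac1{k_i^d}\int_{k_iY}W(x,\xi_i+\nabla\phi_i)\,dx\le h(\xi_i)+\theta.
\]
Let $P_{i,\eps}$ be the union of the cubes $\eps k_i(z+\overline Y)$, $z\in\ZZ^d$, contained in $Q_i$, and let $V_\eps=\Omega\setminus\bigcup_iP_{i,\eps}$. For $\eps$ small,
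\[
\int_{V_\eps}R_{r/2}(\nabla w)\,dx\le\theta+\sum_i|Q_i\setminus P_{i,\eps}|\,R_r(\xi_i)\le2\theta.
\]
Proposition \ref{fill} gives $v_\eps\in w+W_0^{1,p}(V_\eps)$ with $\int_{V_\eps}G_{r/4}(\nabla v_\eps)\,dx\le3\theta$. Extend it by $w$ and set
\[
u_\eps=v_\eps+\sum_i\mathbf 1_{P_{i,\eps}}\,\eps\phi_i(\cdot/\eps)\ \in\ tu+W_0^{1,p}(\Omega).
\]
Then
\[
I_\eps(u_\eps)\le(1+\delta)I_{\rm hom}(u)+\delta\bar a|\Omega|+(4+|\Omega|)\theta.
\]
Since $|\zeta|\le R_{r/2}(\zeta)$ and $|\zeta|\le G_{r/4}(\zeta)$, we also have $\|\nabla v_\eps-t\nabla u\|_{L^1(\Omega)}\le6\theta$. By Poincar\'e's inequality, $\limsup_{\eps\to0}\|u_\eps-tu\|_{L^1}\le c_\Omega\theta$.

Let $\theta\to0$, $t\to1$ and $\delta\to0$. A diagonal argument gives a recovery family for $u$, and this family has zero trace if $u$ does. Theorem \ref{T3} is proved.\qed

\subsection{Bounded constraints}\label{bounded}
Assume (S), (H$_1$) and (H$_2$). Exhaust $\inte C$ by countably many compact sets, and let $Z$ be a periodic Borel null set outside of which the corresponding bounds in (H$_2$) hold. For $x\in Z$, replace $W(x,\cdot)$ and $a(x)$ by their values at a fixed point outside $Z$. This changes no integral, and the bounds now hold for all $x$.

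By (S), the set $\bigcup_{s\in[0,t]}s\overline C$ is a compact subset of $\inte C$ for each $t<1$. So $W$ is bounded on a neighborhood of this set, which gives (A$_2$). Condition (A$_1$) holds for every $p$ because $C$ is bounded. Finally, maps of finite energy are Lipschitz, so $W^{1,p}$ may be replaced by $W^{1,\infty}$ in \eqref{cell} and in the recovery families. Theorems \ref{T1} and \ref{T2} thus follow from Theorem \ref{T3}.\qed

\section{Propagation along lines and proof of Theorem \ref{T4}}\label{S6}

We construct a microstructure of low energy whose gradient approaches $\partial C$ along horizontal lines. We then show that a map of finite energy which follows it in one cell must follow it along the whole line. The mechanism is a transition layer estimate, in the spirit of Ball and James \cite{BJ}.

\subsection{The integrand}
Write $F\in\MM^{4\times2}$ as a pair $(\xi,\zeta)$ of $2\times2$ matrices, and put $s=\frac12\tr\zeta$ and $\zeta^\circ=\zeta-sI$. If $\zeta$ is a gradient field, then
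\begin{equation}\label{curl}
\partial_1s=\partial_2\zeta^\circ_{21}-\partial_1\zeta^\circ_{22},\qquad\partial_2s=\partial_1\zeta^\circ_{12}-\partial_2\zeta^\circ_{11}.
\end{equation}
We denote by $\langle f\rangle_D$ the mean of $f$ over $D$. On a bounded Lipschitz domain $D$, Ne\v cas' inequality \cite{Ne} reads $\|f-\langle f\rangle_D\|_{L^2}\le c_D\|\nabla f\|_{H^{-1}}$.

Fix a smooth probability density $\varphi$ with compact support in the unit disc. For a disc $D$ with center $x_0$ and radius $r$, let $s_D=\int s(x_0+rz)\varphi(z)\,dz$. By \eqref{curl} and Ne\v cas' inequality, there is $K_0\ge1$ such that, for all discs $D$ and all unit squares $P$,
\begin{equation}\label{korn}
\|s-s_D\|_{L^2(D)}\le K_0\|\zeta^\circ\|_{L^2(D)},\qquad\|s-\langle s\rangle_P\|_{L^2(P)}\le K_0\|\zeta^\circ\|_{L^2(P)}.
\end{equation}
Set $\rho=1/(32K_0)$ and
\[
\nu(F)=\Big(1-\frac{|\xi|}s\Big)^2-\frac{|\zeta^\circ|}{\rho s},\qquad\K=\{F:\ |\xi|<s<2,\ \nu(F)>0\}.
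\]
Thus $\K$ is a truncated open cone, on which $\nu\le1$. The set $C=\K\cup\{|F|<\rho\}$ is bounded, open and star-shaped about $0$. Identifying $\RR^2$ with $\mathbb C$, define
\[
u_*(x)=\frac1{2\pi}\exp\big(2\pi ix_1-2\pi\,\dist(x_2,\ZZ)\big),\qquad F_*(x)=(\nabla u_*(x),I),
\]
with $\nabla u_*=0$ where $u_*$ is not differentiable. The map $u_*$ is $Y$-periodic, and $|\nabla u_*|=e^{-2\pi\dist(x_2,\ZZ)}$ a.e. For a parameter $\kappa>0$ let $W=\min\{W_1,W_2\}$, where
\[
W_1(x,F)=\kappa s\Big(\nu^{-1/4}+\frac1{2-s}\Big)+\nu^{-12}|F-sF_*(x)|,\qquad W_2(F)=\frac{|F|}{\rho-|F|}.
\]
It is understood that $W_1=+\infty$ outside $\K$ and $W_2=+\infty$ for $|F|\ge\rho$. Then $W(x,\cdot)$ is continuous, has domain $C$, and is nondecreasing along rays. Conditions (H$_2$) and (H$_3$) hold. Since $\nu(F_*)^{-1/4}$ is comparable to $\dist(x_2,\ZZ)^{-1/2}$, there is $E_0<+\infty$, independent of $\kappa$, with
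\begin{equation}\label{cheap}
\int_YW(x,F_*(x))\,dx\le\kappa E_0.
\end{equation}
None of the constants in the next two subsections depends on $\kappa$.

\subsection{An estimate on discs}
Let $U=(u,v)$ be a Lipschitz map with $\nabla U=(\xi,\zeta)\in C$ a.e. Put $N=\{x:s(x)<\frac14\}$. Define $\mu=s-|\xi|$ outside $N$, and $\mu=1$ in $N$. Outside $N$ we have $\nabla U\in\K$ and $W=W_1$, with $|\zeta^\circ|\le\rho\mu^2/s$ and $\nu\le16\mu^2$. Everywhere,
\begin{equation}\label{point}
0<\mu\le2,\qquad|\zeta^\circ|\le\min\{2\rho,\ 2\rho\mu,\ \mu^2\}.
\end{equation}
For $O\in SO(2)$ let $M=\zeta-O^{-1}\xi=\nabla(v-O^{-1}u)$. Then $|M|\le5$ everywhere and $|M|\le1$ in $N$.

\begin{lemma}\label{disc}
There is a constant $K_1$ such that $\langle\mu^2\rangle_D\le K_1\langle|M|\rangle_D^{4/3}$ for every disc $D$ with $s_D\ge\frac12$.
\end{lemma}

\begin{proof}
By scaling, let $D=B_1$, and put $m_0=\int_D|M|\,dx\le5\pi$. From \eqref{korn} and \eqref{point},
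\begin{equation}\label{N}
|N\cap D|\le16\|s-s_D\|_{L^2(D)}^2\le64K_0^2\rho^2\int_D\mu^2dx=\frac1{16}\int_D\mu^2dx.
\end{equation}
Outside $N$, every unit vector $\tau$ satisfies $M\tau\cdot\tau\ge s-|\xi|-|\zeta^\circ|\ge\mu/2$. Since $\det M\ge\det\frac12(M+M^T)$ for $2\times2$ matrices, it follows that a.e.\ in $D$
\begin{equation}\label{mono}
\min\{M\tau\cdot\tau,\ \det M\}\ge\tfrac14\mu^2-2\cdot\mathbf 1_N.
\end{equation}
Let $h\in]0,\frac12]$. Choose $t\in]1-h,1[$ with $\int_{\partial B_t}|M|\le m_0/h$, such that $M\tau$ is the tangential derivative of $v-O^{-1}u$ on $\partial B_t$. Here and below, $\tau$ is the unit tangent to the circles centered at $0$. The isoperimetric inequality for Jacobians (see \cite{Re}) gives
\[
\int_{B_t}\det M\,dx\le\frac1{4\pi}\Big(\int_{\partial B_t}|M\tau|\Big)^2\le\frac{m_0^2}{h^2}.
\]
An integration by parts on the circle, followed by the divergence theorem, gives $\int_{\partial B_\varrho}M\tau\cdot\tau=\varrho^{-1}\int_{B_\varrho}\tr M\,dx\le4m_0$ for a.e.\ $\varrho\in]t,1[$. Hence
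\[
\int_{D\setminus B_t}M\tau\cdot\tau\,dx\le4hm_0.
\]
Add these two estimates and use \eqref{N} and \eqref{mono}. We obtain $\frac18\int_D\mu^2dx\le m_0^2/h^2+4hm_0$. Take $h=m_0^{1/3}/6$, or let $h\to0$ if $m_0=0$.
\end{proof}

\subsection{Propagation along a line}

\begin{lemma}\label{line}
There is $c_0>0$ with the following property. Let $U=(u,v)$ be Lipschitz in $S=]0,L[\times]0,1[$, with $\int_SW(x,\nabla U)\,dx<+\infty$. Suppose that some cell $P=]k,k+1[\times]0,1[\subset S$ satisfies
\[
\langle s\rangle_P\ge\tfrac78,\qquad\int_PW(x,\nabla U)\,dx<c_0.
\]
Then $u-\sigma u_*$ is constant on $[0,L]\times\{0\}$ for some $\sigma\in[\frac12,2]$.
\end{lemma}

\begin{proof}
We abbreviate $W(x,\nabla U(x))$ to $W$. For $0<r\le\frac14$ and $y\in[r,L-r]$, let $D=D(y,r)$ be the disc with center $(y,r)$ and radius $r$. Let $O(y)$ be the rotation given by multiplication by $ie^{2\pi iy}$. In $D$, the matrix $\nabla u_*$ is multiplication by $ie^{2\pi i(x_1+ix_2)}$, so $|\nabla u_*-O(y)|\le13r$. Form $M$ with $O=O(y)$, and put
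\[
e(y,r)=\langle|M|\rangle_D,\qquad\bar s(y,r)=s_D.
\]
The function $e$ is continuous and $\bar s$ is smooth. Where $W=W_1$, we have in $D$
\begin{equation}\label{MW}
|M|\le26r+2|\nabla U-sF_*|\le26r+2\nu^{12}W,
\end{equation}
and also $|\zeta^\circ|\le W$. Where $W=W_2$, both $|M|$ and $|\zeta^\circ|$ are at most $2|\nabla U|\le W$. Call $(y,r)$ \emph{good} if $\bar s(y,r)\ge\frac12$ and $e(y,r)\le60r$.

\emph{Step 1: $\bar s$ varies slowly at good points.} Differentiate $\bar s$, use \eqref{curl}, and integrate by parts. This gives $|\nabla\bar s|\le cr^{-1}\langle|\zeta^\circ|\rangle_D$. By \eqref{point} and Lemma \ref{disc}, there is $K_2$ such that at good points
\begin{equation}\label{drift}
\langle\mu^2\rangle_D\le K_2r^{4/3},\qquad|\nabla\bar s(y,r)|\le K_2r^{1/3}.
\end{equation}

\emph{Step 2: equality in the bound on $e$ is expensive.} Let $(y,r)$ be good with $e=60r$, and put $\lambda=10K_1e^{1/3}$. Fix $r_0\le\frac14$ so small that $\lambda\le1$ for $r\le r_0$ and $K_2r_0^{4/3}\le\frac18$. Let $r\le r_0$. The set $\{\mu^2<\lambda\}$ does not meet $N$, so \eqref{MW} holds there with $\nu\le16\lambda$. On its complement, $|M|\le5\mu^2/\lambda$. By Lemma \ref{disc},
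\[
60r\le26r+2(16\lambda)^{12}\langle W\rangle_D+5K_1e^{4/3}/\lambda=56r+2(16\lambda)^{12}\langle W\rangle_D.
\]
As $\lambda^{12}$ is a constant multiple of $r^4$, there is $c_1>0$ such that
\begin{equation}\label{cost}
\int_DW\,dx\ge c_1/r.
\end{equation}

\emph{Step 3: descent to the line.} Let $y_0=k+\frac12$. The pointwise bounds above give $e(y_0,r_0)\le26r_0+2c_0/(\pi r_0^2)$ and $\|\zeta^\circ\|^2_{L^2(P)}\le c_0$. Using the second inequality in \eqref{korn}, we can therefore fix $c_0\le c_1/r_0$ so small that
\[
e(y_0,r_0)<60r_0,\qquad\bar s(y_0,r_0)\ge\tfrac34.
\]
Let $r$ decrease from $r_0$. As long as $(y_0,r)$ is good, \eqref{drift} gives $\bar s\ge\frac58$. Moreover \eqref{cost} excludes $e=60r$, because $D(y_0,r)\subset P$. By continuity, $\bar s(y_0,r)\ge\frac58$ and $e(y_0,r)<60r$ for all $r\in]0,r_0]$.

\emph{Step 4: motion along the line.} Take $r\le r_0$ so small that $c_1/r>\int_SW\,dx$ and $K_2Lr^{1/3}<\frac18$. The same continuity argument, now in the variable $y$, shows that $(y,r)$ is good for every $y\in[r,L-r]$. By \eqref{drift}, along a sequence $r\to0$ the functions $\bar s(\cdot,r)$ converge uniformly to a constant $\sigma\in[\frac12,2]$. By \eqref{korn}, \eqref{point} and \eqref{drift},
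\[
\langle|\nabla u-\bar sO(y)|\rangle_D\le e+\langle|\zeta^\circ|\rangle_D+\langle|s-\bar s|\rangle_D\to0
\]
uniformly in $y$. So the derivative of $y\mapsto\langle u-\sigma u_*\rangle_{D(y,r)}$ tends uniformly to $0$. These functions converge to $(u-\sigma u_*)(y,0)$, which is therefore constant.
\end{proof}

\subsection{End of the proof of Theorem \ref{T4}}
Fix $\kappa$ with $\kappa E_0\le c_0/32$. We begin with case (ii). For $\phi\in C^1_c(]0,1[)$ with $|\phi'|\le\frac12$, put $U_\phi(x)=(\phi(x_1)e_1,x)$. The gradients of these maps lie in a fixed compact subset of $C$, so $I_\eps(U_\phi)\le c_2$ for a constant $c_2$. Testing with $(\eps u_*(x/\eps),x)$ and using \eqref{cheap}, we find
\begin{equation}\label{up}
\Gamma\text{-}\limsup_{\eps\to0}I_\eps(U_0)\le c_0/32.
\end{equation}
We claim that
\begin{equation}\label{low}
\Gamma\text{-}\liminf_{\eps\to0}I_\eps(U_\phi)\ge c_0/16\quad\text{if }\phi\ne0.
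\end{equation}
Let $(u_\eps,v_\eps)\to U_\phi$ in $L^1$, with finite energies. These maps are uniformly Lipschitz, so the convergence is uniform, and $s_\eps=\frac12\mathrm{div}\,v_\eps$ satisfies $\int_Ys_\eps\,dx\to1$. For $\eps$ small and any $\sigma\in[\frac12,2]$, the map $u_\eps-\sigma\eps u_*(\cdot/\eps)$ is not constant on any horizontal line across $Y$, because $\phi$ is not constant.

After rescaling, Lemma \ref{line} shows that each cell $\eps(z+Y)\subset Y$, $z\in\ZZ^2$, on which $s_\eps$ has mean at least $\frac78$ carries energy at least $c_0\eps^2$. Since $s_\eps\le2$, the total area $\theta_\eps$ of these cells satisfies $2\theta_\eps+\frac78\ge1-o(1)$. This proves \eqref{low}.

Suppose that $I_{\eps_n}$ $\Gamma$-converges to an integral functional $\mathcal F$. Take nonzero $\phi_1,\dots,\phi_k$ with disjoint supports. The integral form of $\mathcal F$ gives
\[
\mathcal F(U_{\phi_1+\dots+\phi_k})+(k-1)\mathcal F(U_0)=\sum_{i=1}^k\mathcal F(U_{\phi_i}).
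\]
Hence $c_2+(k-1)c_0/32\ge kc_0/16$ for every $k$, which is impossible. This proves (ii).

For (iii), keep the same integrand and replace $C$ by the open ball of radius $6$.

For (i), take $C=\{\xi\in\MM^{2\times2}:|\xi|<1\}$ and the integrand
\[
W(x,(\xi,I))=\kappa+\frac{\kappa}{(1-|\xi|)^{1/2}}+\frac{|\xi-\nabla u_*(x)|}{(1-|\xi|)^{24}}\quad\text{for }\xi\in C,
\]
extended by $+\infty$. It satisfies (H$_2$) and (H$_3$). The corresponding functional is $u\mapsto I_\eps(u,l_I)$. The upper bounds above only use maps whose second component is $l_I$, and \eqref{low} applies to such maps. The same contradiction follows.\qed

\end{document}
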